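\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\grad}[1]{\Vert\,|\nabla #1|\,\Vert_2^2}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Gaussian upper bounds and Sobolev inequalities on graphs\\ without iteration}
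\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Rose characterized scale-invariant Sobolev inequalities on graphs with unbounded geometry by Gaussian upper bounds, volume doubling and local regularity. We give a short, self-contained proof which uses no iteration. The Gaussian bound comes from two differential inequalities on finite sets, one for the Dirichlet heat kernel of a ball and one for the heat that has left the ball. The proof also shows that volume doubling needs no correction depending on the vertex degree. Neither does the Gaussian bound, once the radius is at least $32n$ times the jump size, where $n$ is the Sobolev dimension.
\\
\textbf{Keywords}: graph, heat kernel, Sobolev inequality, intrinsic metric, Davies' method
\\
\textbf{2020 MSC}: 39A12, 35K08, 60J74
\end{abstract}

\tableofcontents

\section{Introduction and main results}

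The link between Sobolev inequalities and the decay of heat kernels was established by Varopoulos \cite{Var85}. Off-diagonal versions are due to Davies \cite{Dav87} and to Carlen, Kusuoka and Stroock \cite{CKS87}, and the scale-invariant theory on manifolds is presented in \cite{SC02}. On graphs, Davies and Pang found the correct substitute for the Gaussian \cite{Dav93,Pan93}, and two-sided bounds for the normalizing measure were characterized in \cite{Del99,BC16}.

For unbounded geometry, Keller and Rose \cite{KR24} proved that Sobolev inequalities in large balls are equivalent, up to explicit corrections, to Gaussian upper bounds together with volume doubling and local regularity. They obtain doubling by an iteration over radii. Their Gaussian bound rests on a Moser iteration in space and time and a second one in time alone, both adapted from \cite{KR26}. Their converse passes through a weak Sobolev inequality and a dyadic truncation. Rose's analogue for Faber-Krahn inequalities \cite{Ros24} uses a De Giorgi iteration and an integrated maximum principle. In these works the spatial iterations stop at the scale of the jump size, which leaves errors depending on the vertex degree. In \cite{Ros26} such errors are avoided by averaging the heat semigroup in space and time.

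Here we prove the main theorem of \cite{KR24} by a shorter route. The main idea is to separate smoothing from localization. Smoothing is proved for the Dirichlet heat kernel of a ball, where no cut-off function is needed. Localization is then one $\ell^2$-estimate at a single scale. The degree-dependent errors do not arise in this way, except when a ball is only a few jumps wide. Apart from the basic facts recalled in the next subsection, everything is proved below.

\subsection{Set-up}

We use the setting of \cite{KR24}. Let $X$ be countable and $m\colon X\to(0,\infty)$ a measure. A graph is a symmetric function $b\colon X\times X\to[0,\infty)$ which vanishes on the diagonal and satisfies $\deg_x=\sum_y b(x,y)<\infty$. Pairs with $b(x,y)>0$ are edges, written $x\sim y$, and $\Deg_x=\deg_x/m(x)$. We write $\cC(U)$ for the real functions on $X$ which vanish outside $U$, and $\Vert f\Vert_W=\sup_W|f|$. The norms $\Vert\cdot\Vert_q$ and the inner product refer to $m$. With $\nabla_{xy}f=f(x)-f(y)$ we have, for finitely supported $f$,
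\[
\Delta f(x)=\frac1{m(x)}\sum_y b(x,y)\nabla_{xy}f,\qquad
\grad{f}:=\sum_{x,y}b(x,y)(\nabla_{xy}f)^2=2\langle\Delta f,f\rangle .
\]

A non-trivial pseudo-metric $\rho$ is \emph{intrinsic} if $\sum_y b(x,y)\rho(x,y)^2\le m(x)$ for all $x$. Its closed balls are denoted by $B_x(r)$, and $\rho(y,z)$ is the \emph{length} of the edge $y\sim z$. The \emph{local jump size} $s_x(r)$ is the supremum of the lengths of the edges which contain $x$ or leave $B_x(r)$.

\begin{assumption}
The graph carries an intrinsic path metric $\rho$ with finite balls, and the supremum $S$ of all edge lengths is finite.
\end{assumption}

Then the graph is locally finite and connected, and any two vertices are joined by a geodesic path \cite[Section~11.2]{KLW21}. Let $p_t(x,y)$ be the heat kernel of the Friedrichs extension of $\Delta$, and $\Lambda\ge0$ the bottom of its spectrum. Since the semigroup is contractive, $p_t(x,x)\le 1/m(x)$. For finite $U\subset X$, let $p^U_t$ be the kernel of $\e^{-t\Delta_U}$, where $\Delta_Uf=\one_U\Delta f$ on $\cC(U)$. It is standard \cite[Chapter~1]{KLW21} that
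\begin{equation}\label{eq:exhaust}
0\le p^U_t\le p^W_t\le p_t\quad\text{for finite }U\subset W,\qquad p^W_t\to p_t\text{ pointwise as }W\uparrow X .
\end{equation}

\begin{definition}
Let $B\subset X$ and $0<R_1\le R_2$. Let $n>2$ and $\phi,\Phi,\Psi\ge1$ be functions of a vertex and of radii. Each property below holds \emph{in $B$} if its inequality is true for all $x,y\in B$ and $R_1\le r\le R\le R_2$.
\begin{itemize}
\item[(S)] The \emph{Sobolev inequality} $S_\phi(n,R_1,R_2)$: for all $u\in\cC(B_x(r))$,
\[
\frac{m(B_x(r))^{2/n_x(r)}}{\phi_x(r)r^2}\Vert u\Vert_{\frac{2n_x(r)}{n_x(r)-2}}^2\le\grad{u}+\frac1{r^2}\Vert u\Vert_2^2 .
\]
We write $S_\phi(n,r)$ for $S_\phi(n,r,r)$.
\item[(G)] The \emph{Gaussian upper bound} $G_\Psi(n,R_1,R_2)$: for all $t\ge R_1^2$, with $r=\sqrt t\wedge R_2$,
\[
p_t(x,y)\le\Psi_x(r)\Psi_y(r)\frac{H_{xy}(t)^{(n_x(r)+n_y(r))/4}}{\sqrt{m(B_x(r))m(B_y(r))}}\,\e^{-\Lambda(t-r^2)-\zeta(\rho(x,y),t)},
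\]
where $H_{xy}(t)=1\vee S^{-2}\big(\sqrt{t^2+\rho(x,y)^2S^2}-t\big)$ and
\[
\zeta(\rho,t)=S^{-2}\Big(\rho S\arsinh(\rho S/t)+t-\sqrt{t^2+\rho^2S^2}\Big).
\]
\item[(V)] \emph{Volume doubling} $V_\Phi(n,R_1,R_2)$: $\ m(B_x(R))\le\Phi^R_x(r)(R/r)^{n_x(R)}m(B_x(r))$.
\item[(L)] \emph{Local regularity} $L_\phi(n,R_1,R_2)$: $\ m(B_x(r))\le\big[2\phi_x(r)(1+r^2\Deg_x)\big]^{n_x(r)/2}m(x)$.
\end{itemize}
\end{definition}

\subsection{Main results}

We begin with the normalizing measure, for which all corrections are constants.

\begin{theorem}[Normalizing measure, cf.~{\cite[Theorem~1.3]{KR24}}]\label{thm:normalized}
Let $m=\deg$, let $\rho$ be the combinatorial distance and $R_2\ge4R_1\ge4$. Let $n>2$ and $\phi,C,\mu\ge1$ denote constants.
\begin{enumerate}[(i)]
\item $S_\phi(n,R_1,R_2)$ in $B$ implies $V_C(n,R_1,R_2)$ and $G_C(n,R_1,R_2)$ in $B$ with $C=C(n,\phi)$.
\item If $V_C(n,R_1,R_2)$, $G_C(n,R_1,R_2)$ and $m(B_x(R_1))\le\mu\, m(x)$ hold in $B_o(R_2)$, then $S_\phi(n,4R_1,R_2)$ holds in $o$ with $\phi=\phi(n,C,\mu)$.
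\end{enumerate}
\end{theorem}

For general measures, fix a constant $\phi\ge1$ and a dimension function $n$. Suprema of $n$ are tacitly assumed to be finite. The corrections of \cite{KR24} are built from
\[
N_x(r)=\Vert n_x\Vert_{[r/4,r]\cap[R_1,R_2]},\qquad
\theta(N,r,s)=\left(\frac{N+2}{N+4}\right)^{\left\lfloor\frac12\log_2\frac r{2s}\right\rfloor},
\]
and are given by
\begin{gather*}
\Phi^R_x(r)=(1+r^2\Deg_x)^{3N_x(R)^2\,\theta(N_x(R),\,r,\,\Vert s_x\Vert_{[r/2,r]})},\qquad \Psi_x(r)=\Phi_x^r(r/16),\\
A_x(r)=2^{43N_x(r)^3}\phi^{8N_x(r)^2}.
\end{gather*}
In (V), a prefactor such as $A$ is evaluated at the larger radius. For the converse, fix $o\in X$ and choose for each $r\in[4R_1,R_2]$ any $r'\in[R_1,r)$. With $Q(r)=B_o(r)\times[r',r]$, put
\begin{gather*}
\bar N=\Vert N\Vert_{Q(r)},\qquad D=1+r^2\Vert\Deg\Vert_{B_o(r)},\qquad\vartheta=\theta\big(\bar N,r',\Vert s\Vert_{Q(r)}\big),\\
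n_o'(r)=\bar N\left[1\vee\left(\frac1{2\ln(r/r')}+54\bar N\vartheta\right)\ln D\right],\qquad
\phi_o'(r)=2^{796\bar N^2+\frac{2\bar N}{\bar N-2}}\phi^{145\bar N}.
\end{gather*}
The following is the main theorem of \cite{KR24}.

\begin{theorem}[General measure, {\cite[Theorem~1.5]{KR24}}]\label{thm:main}
Let $\diam(X)/2\ge R_2\ge4R_1>0$ and $B\subset X$. Assume that
\begin{equation}\label{eq:jump}
1024\,\Vert s\Vert_{B_x(r)\times[r/4,r]}\le r\qquad\text{for all }x\in B,\ r\in[4R_1,R_2].
\end{equation}
\begin{enumerate}[(i)]
\item If $S_\phi(n,R_1,R_2)$ holds in $B$, then so do $L_\phi(N,R_1,R_2)$, $V_{A\Phi}(N,R_1,R_2)$ and $G_{A\Psi}(N,4R_1,R_2)$.
\item If $L_\phi(N,R_1,R_2)$, $V_{A\Phi}(N,R_1,R_2)$ and $G_{A\Psi}(N,R_1,R_2)$ hold in $B=B_o(R_2)$, then $S_{\phi'}(n',4R_1,R_2)$ holds in $o$.
\end{enumerate}
\end{theorem}

\begin{remark}[The radii]
In \cite{KR24}, $r'$ is $r/4$ for $r<\exp(4\vee4R_1)$, and otherwise $\frac14(\ln r)^p$ for a certain $p>1$. This choice is covered whenever $r'<r$, which is needed for the definition of $n'$ to make sense. The case $R_1=0$ is excluded by \eqref{eq:jump}, since an edge of positive length leaves $B_x(0)$.
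\end{remark}

\begin{remark}[The jump size in $\vartheta$]
We take the supremum of $s$ over $Q(r)$, as does the proof in \cite[Section~6]{KR24}. That proof has $32\Vert s\Vert_{Q(r)}$ in place of $2\Vert s\Vert_{Q(r)}$, which gives a larger $n'$, and our argument covers every larger dimension. The notation in the introduction of \cite{KR24} suggests using only $\Vert s_o\Vert_{[r'/2,r']}$. With that reading (ii) is false, see Example~\ref{ex}.
\end{remark}

Part (i) is a consequence of the following stronger statement. Let
\[
c_x(r)=2^{17n_x(r)^2}\phi^{n_x(r)/2},\qquad
\Gamma_x(r)=\begin{cases}1&\text{if }32\,n_x(r)\Vert s_x\Vert_{[r/32,r/16]}\le r,\\[.5ex]
\big(1+(r/16)^2\Deg_x\big)^{n_x(r)/4}&\text{otherwise.}\end{cases}
\]

\begin{theorem}[No corrections on large scales]\label{thm:sharp}
Let $0<R_1\le R_2$. If $S_\phi(n,R_1,R_2)$ holds in $B\subset X$, then so do $L_\phi(n,R_1,R_2)$, $V_c(n,R_1,R_2)$ and $G_{c\Gamma}(n,R_1,R_2)$.
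\end{theorem}

\subsection{Strategy of the proofs}

Section~\ref{sec:volume} derives (L) and (V) from (S). The test functions are the usual ones, cf.~\cite{SC02,KR24}. Their energy can be bounded at every radius, however small, so one infimum over all radii replaces the iteration.

Section~\ref{sec:gauss} derives (G). We first bound the Dirichlet heat kernel of a ball in exponentially weighted norms. This is Gross's differentiation of the $\ell^q$-norm \cite{Gro75}, with weights as in Davies \cite{Dav87}. The pointwise inequality behind it is a variant of one in \cite{CKS87}, arranged to keep the sharp dependence on the weight. The bound has a singularity $t^{-n/4}$ at $t=0$. The new step is Proposition~\ref{prop:local}. An extra weight gains a factor of order $t$ per jump, so the singularity is gone at a distance of $n/4$ jumps from the center. One application of Gronwall's lemma then controls the difference between the heat kernel and its Dirichlet part. Comparing these two kernels is a familiar plan, see e.g.~\cite{GHL10}, but we have not seen it done in this way. Davies' optimization \cite{Dav93,BHY17,KR26} completes the proof of (G).

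Section~\ref{sec:sobolev} derives (S) from on-diagonal bounds. We use the spectral splitting argument of Chemin and Xu \cite{CX97} and Rumin \cite{Rum10}, which gives the strong inequality at once. Section~\ref{sec:proofs} collects the constants. The idea of treating small scales by (L) and paying with a larger dimension is taken from \cite{KR24}.

\section{From Sobolev to local regularity and volume doubling}\label{sec:volume}

In this section and the next, $n>2$ and $\phi\ge1$ are constants.

\begin{lemma}[Volume estimates]\label{lem:volume}
If $S_\phi(n,r)$ holds in $x$, then, for all $\sigma\in(0,r]$,
\[
\frac{m(B_x(r))}{m(x)}\le\big[2\phi(1+r^2\Deg_x)\big]^{n/2},\qquad
\frac{m(B_x(r))}{m(B_x(\sigma))}\le2^{n^2}\phi^{n/2}\left(\frac r\sigma\right)^n .
\]
\end{lemma}

\begin{proof}
The first estimate follows from (S) for $u=\one_{\{x\}}$, as $\grad{u}=2\deg_x$. For the second, let $v(\sigma)=m(B_x(\sigma))$ and
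\[
\gamma=\inf_{0<\sigma\le r}\sigma^{-n}v(\sigma)\ge r^{-n}m(x)>0 .
\]
Take $u=(\sigma-\rho(x,\cdot))_+$. Every edge with $\nabla u\neq0$ has an endpoint in $B_x(\sigma)$. As $\rho$ is intrinsic, $\grad{u}\le2v(\sigma)$. Moreover, $r^{-2}\Vert u\Vert_2^2\le v(\sigma)$ and
\[
\Vert u\Vert_{\frac{2n}{n-2}}^2\ge(\sigma/2)^2v(\sigma/2)^{1-2/n}\ge(\sigma/2)^n\gamma^{1-2/n}.
\]
Hence (S) gives $v(r)^{2/n}\gamma^{1-2/n}\le3\cdot2^n\phi r^2\,\sigma^{-n}v(\sigma)$. Taking the infimum over $\sigma$ and using $3\le2^n$, we obtain $r^{-n}v(r)\le(4^n\phi)^{n/2}\gamma$.
\end{proof}

\section{From Sobolev to Gaussian bounds}\label{sec:gauss}

All computations in this section take place on finite sets. The cost of a weight $\e^\omega$, $\omega\colon X\to\RR$, is measured by
\[
h(\omega)=h(-\omega)=\sup_{y\in X}\frac1{m(y)}\sum_zb(y,z)(\cosh\nabla_{yz}\omega-1).
\]

\begin{lemma}[One edge]\label{lem:edge}
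For $u,v\ge0$, $\alpha\in\RR$ and $q\ge2$,
\[
u^q+v^q-\e^\alpha u^{q-1}v-\e^{-\alpha}uv^{q-1}\ge\frac1q\big(u^{q/2}-v^{q/2}\big)^2-(q+1)(\cosh\alpha-1)(u^q+v^q).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $u,v>0$. Write $(u/v)^{q/2}=\e^\sigma$, $\gamma=1-2/q$, $a=\cosh\sigma-1$ and $c=\cosh\alpha-1$. After division by $2(uv)^{q/2}$, the claim reads
\[
\cosh(\gamma\sigma+\alpha)\le1+a-\frac aq+(q+1)c(1+a).
\]
By convexity, $\cosh(\gamma\sigma)\cosh\alpha\le(1+\gamma a)(1+c)\le1+a-2a/q+c(1+a)$. Furthermore,
\[
|\sinh(\gamma\sigma)\sinh\alpha|\le\sqrt{a(c+2)\cdot c(a+2)}\le\frac{a(c+2)}{2q}+\frac{qc(a+2)}2\le\frac aq+qc(1+a).
\]
Adding the two estimates gives the claim.
\end{proof}

\begin{proposition}[The Dirichlet heat kernel]\label{prop:dirichlet}
Assume $S_\phi(n,r)$ in $x$ and let $U=B_x(r)$. For $0<t\le r^2$ and every $\omega$ with $h(\omega)<\infty$,
\[
\Vert\e^{\omega-\omega(x)}p^U_t(x,\cdot)\Vert_2\le K(t)\,\e^{5th(\omega)},\qquad\text{where}\quad K(t)=\frac{(3n\phi r^2/t)^{n/4}}{\sqrt{m(U)}} .
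\]
\end{proposition}

\begin{proof}
Let $f_0=\e^{\omega-\omega(x)}p^U_t(x,\cdot)$ and $f=f_\tau=\e^{-\omega}\e^{-\tau\Delta_U}(\e^\omega f_0)\ge0$. Then $f_t(x)=\Vert f_0\Vert_2^2$. For $q\ge2$, symmetrization and Lemma~\ref{lem:edge} give, with $h=h(\omega)$,
\[
-\langle\dot f,f^{q-1}\rangle=\sum_{y,z}b(y,z)\big(f(y)^q-\e^{\nabla_{zy}\omega}f(y)^{q-1}f(z)\big)\ge\frac1{2q}\grad{f^{q/2}}-(q+1)h\Vert f\Vert_q^q .
\]
Put $g=(f/\Vert f\Vert_q)^{q/2}$, $Y=\grad{g}+r^{-2}$ and $C=\phi r^2m(U)^{-2/n}$. As $mg^2$ is a probability measure, Jensen's inequality and (S) yield
\[
\sum_U mg^2\ln g^2\le\frac n2\ln\Vert g\Vert_{\frac{2n}{n-2}}^2\le\frac n2\ln(CY).
\]
Now let $q=q(\tau)=2(1-\tau/t)^{-1/2}$ for $0\le\tau<t$, so that $\dot q=q^3/(8t)$. Then
\begin{align*}
\frac{\drm}{\drm\tau}\ln\Vert f\Vert_q=\frac{\dot q}{q^2}\sum_U mg^2\ln g^2+\frac{\langle\dot f,f^{q-1}\rangle}{\Vert f\Vert_q^q}
&\le\frac{n\dot q}{2q^2}\ln(CY)-\frac Y{2q}+\frac1{4r^2}+(q+1)h\\
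&\le\frac{n\dot q}{2q^2}\ln\frac{Cnq^2}{8\e t}+\frac1{4r^2}+(q+1)h,
\end{align*}
because the maximum over $Y>0$ is attained at $Y=n\dot q/q$. We integrate over $[0,t)$, using $\int_2^\infty q^{-2}\ln(Mq^2)\,\drm q=\frac12\ln(4\e^2M)$ and $\int_0^tq\,\drm\tau=4t$. Since $\Vert f_\tau\Vert_q\ge m(x)^{1/q}f_\tau(x)\to f_t(x)$ as $\tau\uparrow t$, we get
\[
\Vert f_0\Vert_2=\frac{f_t(x)}{\Vert f_0\Vert_2}\le\left(\frac{\e Cn}{2t}\right)^{n/4}\e^{\frac14+5th}.
\]
The claim follows from $\frac14\le\frac n8$ and $\e^{3/2}/2\le3$.
\end{proof}

To leave the ball we only need the standard weighted energy estimates.

\begin{lemma}[Energy estimates]\label{lem:energy}
Let $W$ be finite and let $g=g_t\in\cC(W)$ be differentiable in $t$.
\begin{enumerate}[(a)]
\item If $\dot g=-\Delta g$ on $W$, then $\frac{\drm}{\drm t}\Vert\e^\omega g\Vert_2^2\le2(h(\omega)-\Lambda)\Vert\e^\omega g\Vert_2^2$.
\item Let $0\le\chi\le1$ and $|\nabla_{yz}\chi|\le\rho(y,z)/\ell$ for all $y,z$. Let $Z$ contain $\supp\chi$ and all its neighbors. If $\dot g=-\Delta g$ on $W\cap\supp\chi$, then
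\[
\frac{\drm}{\drm t}\Vert\chi\e^\omega g\Vert_2^2\le\big(4h(\omega)+2\ell^{-2}\big)\Vert\one_Z\e^\omega g\Vert_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi=\chi\e^\omega$, with $\chi=1$ in case (a). From $\nabla_{yz}g\,\nabla_{yz}(\varphi^2g)=(\nabla_{yz}(\varphi g))^2-(\nabla_{yz}\varphi)^2g(y)g(z)$ we get
\[
\frac{\drm}{\drm t}\Vert\varphi g\Vert_2^2=-2\langle\Delta g,\varphi^2g\rangle\le-2\Lambda\Vert\varphi g\Vert_2^2+\sum_{y,z}b(y,z)J(y,z)\,(\e^\omega g)(y)(\e^\omega g)(z),
\]
where $J(y,z)=(\chi(y)\e^{\alpha/2}-\chi(z)\e^{-\alpha/2})^2$ and $\alpha=\nabla_{yz}\omega$. In case (a), $J=2(\cosh\alpha-1)$. In case (b), $bJ$ vanishes off $Z\times Z$, and adding to $J$ the same square with $-\alpha$ shows that
\[
J\le2\big(\chi(y)^2+\chi(z)^2\big)(\cosh\alpha-1)+2(\nabla_{yz}\chi)^2\le4(\cosh\alpha-1)+2\rho(y,z)^2/\ell^2 .
\]
Both claims now follow from $uv\le(u^2+v^2)/2$, the symmetry of $bJ$ and the intrinsic property of $\rho$.
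\end{proof}

\begin{proposition}[Removing the boundary condition]\label{prop:local}
Assume $S_\phi(n,r)$ in $x$. Let $H\ge1$, $h(\omega)\le H/r^2$ and $T=(r/32n)^2/H$. Then, for every finite $W\supset B_x(r)$,
\[
\Vert\e^{\omega-\omega(x)}p^W_T(x,\cdot)\Vert_2\le c_x(r)\Gamma_x(r)\frac{H^{n/4}}{\sqrt{m(B_x(r))}} .
\]
\end{proposition}

\begin{proof}
We may assume $\omega(x)=0$. Let $U=B_x(r)$, $a=r/32$ and $\ell=a/n$, so that $Th(\omega)\le1$ and $T\le\ell^2$. Put
\[
u=p^W_t(x,\cdot),\qquad k=p^U_t(x,\cdot),\qquad w=u-k .
\]
If $\Vert s_x\Vert_{[a,2a]}>\ell$, then Lemmas~\ref{lem:energy}(a) and~\ref{lem:volume} already give
\[
\Vert\e^\omega u_T\Vert_2\le\e\,m(x)^{-1/2}\le\e\,(512\phi)^{n/4}\Gamma_x(r)\,m(U)^{-1/2},
\]
which suffices. So assume from now on that $\Vert s_x\Vert_{[a,2a]}\le\ell$.

\emph{Step 1: away from $x$, the kernel $k$ stays bounded as $t\to0$.} Let
\[
\xi=\frac{(\rho(x,\cdot)-a)_+}\ell\wedge\frac n4,\qquad Z=\{\xi=n/4\}=\{\rho(x,\cdot)\ge5a/4\}.
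\]
An edge along which $\xi$ changes leaves a ball $B_x(\sigma)$ with $\sigma\in[a,2a]$, so its length is at most $\ell$. Thus $\beta=\nabla_{yz}\xi$ satisfies $|\beta|\le1\wedge(\rho(y,z)/\ell)$ for all $y\sim z$. For $\lambda\ge0$ and $\alpha\in\RR$, we have
\[
\cosh(\alpha+\lambda\beta)-1\le2\big(\cosh\alpha\cosh(\lambda\beta)-1\big)\le2\e^\lambda\big(\cosh\alpha-1+\beta^2\big).
\]
The first inequality comes from adding $\cosh(\alpha-\lambda\beta)-1\ge0$, and the second uses $\cosh(\lambda\beta)-1\le\beta^2(\cosh\lambda-1)$. Hence $h(\omega+\lambda\xi)\le2\e^\lambda(h(\omega)+\ell^{-2})\le4\e^\lambda/T$. For $0<t\le T$ we choose $\e^\lambda=T/t$, and Proposition~\ref{prop:dirichlet} gives
\begin{equation}\label{eq:far}
\Vert\one_Z\e^\omega k_t\Vert_2\le(t/T)^{n/4}\Vert\e^{\omega+\lambda\xi}k_t\Vert_2\le(t/T)^{n/4}K(t)\,\e^{20}=\e^{20}K(T).
\end{equation}

\emph{Step 2: this controls $w$.} Let $\chi=1\wedge(3-\rho(x,\cdot)/a)_+$ and
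\[
E(t)=\Vert\chi\e^\omega w\Vert_2^2+\Vert(1-\chi)\e^\omega u\Vert_2^2 .
\]
Then $E(0)=0$. By \eqref{eq:exhaust}, $0\le w\le\chi w+(1-\chi)u$, so $\Vert\e^\omega w\Vert_2^2\le2E$. The function $w$ solves the heat equation on $U\supset\supp\chi$, and $u$ solves it on $W$. The support of $1-\chi$ lies outside $B_x(2a)$, so this support and its neighbors lie in $Z$, because $\ell\le a/2$. Applying Lemma~\ref{lem:energy}(b) to both terms of $E$, and then $u=w+k$ and \eqref{eq:far}, we find
\[
\dot E\le\frac6T\Big(\Vert\e^\omega w\Vert_2^2+\Vert\one_Z\e^\omega u\Vert_2^2\Big)
\le\frac6T\Big(3\Vert\e^\omega w\Vert_2^2+2\Vert\one_Z\e^\omega k\Vert_2^2\Big)\le\frac{36}TE+\frac{12}T\e^{40}K(T)^2 .
\]
By Gronwall's lemma, $E(T)\le\frac13\e^{76}K(T)^2$. Using Proposition~\ref{prop:dirichlet} once more,
\[
\Vert\e^\omega u_T\Vert_2\le\e^5K(T)+\sqrt{2E(T)}\le\e^{38}K(T)=\e^{38}(3072\,n^3\phi H)^{n/4}m(U)^{-1/2}.
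\]
As $n>2$, we have $\e^{38}\le2^{14n^2}$ and $3072\,n^3\le2^{9n}$, and the claim follows.
\end{proof}

\begin{lemma}[Davies' method]\label{lem:davies}
Let $x,y\in X$ and $t\ge r^2>0$. Suppose that for $z\in\{x,y\}$ there are $T_z\in[0,r^2/2]$ and $M_z>0$ such that $\Vert\e^{\omega-\omega(z)}p^W_{T_z}(z,\cdot)\Vert_2\le M_z$ for all $\omega$ with $h(\omega)\le H_{xy}(t)/r^2$ and all finite $W\supset B_z(r)$. Then
\[
p_t(x,y)\le M_xM_y\,\e^{-\Lambda(t-r^2)-\zeta(\rho(x,y),t)}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=S^{-1}\arsinh(\rho(x,y)S/t)$, $\omega=\kappa\rho(x,\cdot)$ and $h_0=S^{-2}(\cosh\kappa S-1)$. Then $1\vee th_0=H_{xy}(t)$ and $\omega(y)-th_0=\zeta(\rho(x,y),t)$. Since $\cosh\kappa\sigma-1\le\sigma^2h_0$ for $0\le\sigma\le S$ and $\rho$ is intrinsic, $h(\pm\omega)\le h_0\le H_{xy}(t)/r^2$. The semigroup property, the Cauchy-Schwarz inequality and Lemma~\ref{lem:energy}(a) give, for large $W$,
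\begin{align*}
p^W_t(x,y)&\le\e^{-\omega(y)}\Vert\e^\omega p^W_{t-T_y}(x,\cdot)\Vert_2\,\Vert\e^{\omega(y)-\omega}p^W_{T_y}(y,\cdot)\Vert_2\\
&\le\e^{-\omega(y)+(h_0-\Lambda)(t-T_x-T_y)}M_xM_y\le\e^{-\omega(y)+th_0-\Lambda(t-r^2)}M_xM_y .
\end{align*}
Now let $W\uparrow X$.
\end{proof}

\section{From on-diagonal bounds and volume doubling to Sobolev}\label{sec:sobolev}

The first lemma is Varopoulos' theorem on a finite set, proved as in \cite{CX97,Rum10}.

\begin{lemma}[Spectral splitting]\label{lem:spectral}
Let $U$ be finite, $d>2$, and assume $p_{\sigma^2}(x,x)\le M\sigma^{-d}$ for all $x\in U$ and $\sigma\in(0,r]$. Then, with $M_1=\e Md/(d-2)$,
\[
\Vert f\Vert_{\frac{2d}{d-2}}^2\le4M_1^{2/d}\left(\grad{f}+r^{-2}\Vert f\Vert_2^2\right),\qquad f\in\cC(U).
\]
\end{lemma}

\begin{proof}
Let $(\psi_j)$ be an orthonormal basis of eigenfunctions of $\Delta_U+r^{-2}$, with eigenvalues $\lambda_j\ge r^{-2}$. Fix $x\in U$. The function $F(\lambda)=\sum_{\lambda_j\le\lambda}\psi_j(x)^2$ vanishes for $\lambda<r^{-2}$. For $\lambda\ge r^{-2}$, we have $F(\lambda)\le\e\,p^U_{1/\lambda}(x,x)\le\e M\lambda^{d/2}$. Therefore,
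\[
\sum_{\lambda_j\le\lambda}\frac{\psi_j(x)^2}{\lambda_j}=\frac{F(\lambda)}\lambda+\int_0^\lambda\frac{F(\mu)}{\mu^2}\,\drm\mu\le M_1\lambda^{\frac{d-2}2}.
\]
Let $f=\sum_ja_j\psi_j$ be normalized by $\sum_j\lambda_ja_j^2=\frac12\grad{f}+r^{-2}\Vert f\Vert_2^2=1$, and put $f^\lambda=\sum_{\lambda_j>\lambda}a_j\psi_j$. By the Cauchy-Schwarz inequality, $|f(x)-f^\lambda(x)|^2\le M_1\lambda^{(d-2)/2}$. So $|f^\lambda(x)|\ge|f(x)|/2$ as long as $\lambda\le(f(x)^2/4M_1)^{2/(d-2)}$, and
\[
1=\int_0^\infty\Vert f^\lambda\Vert_2^2\,\drm\lambda\ge\sum_{x\in U}m(x)\frac{f(x)^2}4\left(\frac{f(x)^2}{4M_1}\right)^{\frac2{d-2}}.
\]
This says that $\Vert f\Vert_{2d/(d-2)}^2\le4M_1^{2/d}$.
\end{proof}

\begin{proposition}[Sobolev inequality in a ball]\label{prop:sobolev}
Let $r>0$, $d>2$ and $C\ge1$. Assume that the edges with an endpoint in $B_o(r)$ have length at most $r/2$, and that for all $x\in B_o(r)$ and $\sigma\in(0,r]$
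\begin{equation}\label{eq:allscales}
m(B_x(r))\le C\left(\frac r\sigma\right)^dm(B_x(\sigma)),\qquad p_{\sigma^2}(x,x)\le\frac C{m(B_x(r))}\left(\frac r\sigma\right)^d .
\end{equation}
Then $S_{\phi_0}(d,r)$ holds in $o$ with $\phi_0=2^{12}\frac d{d-2}C^{6/d}$.
\end{proposition}

\begin{proof}
For $x\in B_o(r)$, let $z$ be the last vertex in $B_o(3r/4)$ on a geodesic from $o$ to $x$. Either $z=x$ or $\rho(o,z)>r/4$, and in both cases $\rho(z,x)\le3r/4$. Thus $B_o(r/4)\subset B_z(r)$ and $B_z(r/4)\subset B_x(r)$, which gives
\[
m(B_o(r))\le4^dC\,m(B_z(r))\le(4^dC)^2m(B_x(r)).
\]
Hence Lemma~\ref{lem:spectral} applies to $U=B_o(r)$ with $M=2^{4d}C^3r^d/m(B_o(r))$, and $4M_1^{2/d}\le\phi_0r^2m(B_o(r))^{-2/d}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:volume} gives (L) and (V). For (G), put $r=\sqrt t\wedge R_2$. Apply Proposition~\ref{prop:local} with $H=H_{xy}(t)$ at $x$ and at $y$, in dimensions $n_x(r)$ and $n_y(r)$, and insert the result into Lemma~\ref{lem:davies}.
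\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Properties (L), (V) and (G) become weaker when $n$ is replaced by $N\ge n$. Moreover, $c\le A$ and $\Phi,\Psi\ge1$. By Theorem~\ref{thm:sharp}, it remains to check that $\Gamma_x(r)\le\Psi_x(r)$ when $\Gamma_x(r)\ne1$. In this case $N=N_x(r)$ and $s=\Vert s_x\Vert_{[r/32,r/16]}$ satisfy $r/(32s)<N$. Since $\frac12<\frac{N+2}{N+4}<1$, we get $\theta(N,r/16,s)\ge N^{-1/2}$. So the exponent in $\Psi_x(r)$ is at least $3N^{3/2}\ge n_x(r)/4$.

(ii) Fix $r\in[4R_1,R_2]$ and $d\ge n_o'(r)$, and let $\bar A=2^{43\bar N^3}\phi^{8\bar N^2}$. By the definition of $n'$,
\begin{equation}\label{eq:dim}
d\ge\bar N,\qquad D^{\bar N/2}\le(r/r')^d,\qquad D^{3\bar N^2\vartheta}\le\e^{d/18}.
\end{equation}
We verify \eqref{eq:allscales} with $C=32^d\bar A^3$. Let $x\in B_o(r)$ and $\sigma\in(0,r]$.

If $\sigma<32r'$, then (L) and \eqref{eq:dim} give
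\[
m(B_x(r))\le(2\phi D)^{\bar N/2}m(x)\le\bar A\,(32r/\sigma)^dm(x).
\]
Both estimates in \eqref{eq:allscales} follow, as $m(x)\le m(B_x(\sigma))$ and $p_{\sigma^2}(x,x)\le1/m(x)$.

Now let $\sigma\ge32r'$ and $\tau\in\{\sigma/16,\sigma\}$. Then $[\tau/2,\tau]\subset[r',r]$, so $s=\Vert s_x\Vert_{[\tau/2,\tau]}\le\Vert s\Vert_{Q(r)}$. By \eqref{eq:jump}, all edges with an endpoint in $B_x(\sigma)$ have length at most $\sigma/1024$, so $2s\le\tau$. Consequently $\theta(N,\tau,s)\le\theta(\bar N,\tau,s)\le\vartheta$ for $2<N\le\bar N$. By \eqref{eq:dim}, both $\Phi^r_x(\sigma)$ and $\Psi_x(\sigma)$ are at most $\e^{d/18}$. Therefore (V) and (G) give
\[
m(B_x(r))\le\bar A\,\e^{d/18}(r/\sigma)^dm(B_x(\sigma)),\qquad p_{\sigma^2}(x,x)\le\frac{\bar A^2\e^{d/9}}{m(B_x(\sigma))},
\]
and \eqref{eq:allscales} follows again.

The condition on edge lengths in Proposition~\ref{prop:sobolev} holds by \eqref{eq:jump}. We obtain $S_{\phi_0}(d,r)$ in $o$ with
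\[
\phi_0=2^{42}\frac d{d-2}\bar A^{18/d}\le2^{42+774\bar N^2}\frac{\bar N}{\bar N-2}\,\phi^{144\bar N}\le\phi_o'(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalized}]
Here $\Deg=1$ and $S=1$, so $\Gamma\le(1+4n^2)^{n/4}$, and (i) follows from Theorem~\ref{thm:sharp}. For (ii), let $r\in[4R_1,R_2]$. Then \eqref{eq:allscales} holds with $d=n$ and the constant $\mu C^3$. For $\sigma\ge R_1$ this follows from (V) and (G). For $\sigma<R_1$ it follows from $m(B_x(r))\le\mu C(r/\sigma)^nm(x)$. Now apply Proposition~\ref{prop:sobolev}.
\end{proof}

\begin{remark}[Counting measure]
In \cite[Theorem~1.4]{KR24}, $m=1$, the dimension $n$ and the prefactor $A$ are constants, and $S$ replaces the local jump sizes. This replacement only increases $\Phi$ and $\Psi$, so the first half of that theorem follows from Theorem~\ref{thm:sharp} and $\Gamma\le\Psi$. For the second half, repeat the proof of Theorem~\ref{thm:main}(ii) with $\bar A=A\vee(2\phi)^{n/2}$. The bound $\theta(n,\tau,S)\le\theta(n,r',S)$ is then immediate.
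\end{remark}

We close with the example announced in the introduction. It is not used in the proofs.

\begin{example}[The supremum in $\vartheta$ is needed]\label{ex}
Let $X=\ZZ$, $m=1$, $o=0$, $n=3$, $R_1=256$, and let $R_2=R$ be a large integer. The edge $\{k,k+1\}$ gets length $1$ if $k\le R$ and, recursively, length $1\vee2^{-12}(\rho(R,k)\wedge R)$ if $k>R$. It gets weight $1/(2R^2)$ if $k=R-2$ or $k\ge R$, and weight $1/2$ otherwise. The path metric is intrinsic. Edges within distance $2r$ of $B=B_o(R)$ have length at most $1\vee2^{-11}r$, so \eqref{eq:jump} holds. For $z\in B$ and $r\in[R_1,R]$, we have $\frac12\le\Deg_z\le1$ and $r\le m(B_z(r))\le3r$, which gives (L) and (V).

For (G) we check the hypothesis of Lemma~\ref{lem:davies} with $M_z=A\Psi_z(r)H_{xy}(t)^{3/4}m(B_z(r))^{-1/2}$. Suppose first that $R-z\ge r/32$, and let $\sigma=r/64$. Then $B_z(\sigma)$ meets only edges of length $1$ and weight $1/2$, so $\Vert u\Vert_\infty^2\le4\sigma\grad{u}$ for $u\in\cC(B_z(\sigma))$. Hence $S_{12}(3,\sigma)$ holds in $z$, and $\Gamma_z(\sigma)$ is bounded by an absolute constant. Proposition~\ref{prop:local} at radius $\sigma$ gives the required bound if $\phi$ is a large absolute constant. Suppose next that $R-z<r/32$. Then the edge leaving $B_z(r/16)$ to the right has length at least $2^{-18}r$. The exponent in $\Psi_z(r)$ is thus at least $27(5/7)^6>1$, so $\Psi_z(r)\ge\sqrt{3r}$, and $T_z=0$ will do.

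So the hypotheses of Theorem~\ref{thm:main}(ii) hold with $\phi$ and $\phi'$ independent of $R$. Testing $S_{\phi'}(n',R)$ with $\one_{\{R-1,R\}}$ gives $R^{2/n'}\le2\phi'$, which forces $n'\to\infty$ as $R\to\infty$. Now take $r'=\frac14(\ln R)^{2/\ln(7/5)}$, as in \cite{KR24}. If $\vartheta$ were computed from $\Vert s_o\Vert_{[r'/2,r']}=1$, we would have $\vartheta=O((\ln R)^{-1/\ln2})$ and $n'\to3$.
\end{example}

\end{document}
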